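\documentclass{amsart}
\usepackage{amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Complex}{\mathbb C}
\newcommand{\mck}{\mathcal K}
\newcommand{\mch}{\mathcal H}
\newcommand{\mcq}{\mathcal Q}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]

\title[A Weyl law on a single sheet]{A Weyl law for the resonances on a single sheet for manifolds with infinite cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Weyl law for the resonances of a manifold with infinite cylindrical ends on the individual sheets that meet the physical sheet. The leading coefficient is the volume of the compact core. The only hypothesis concerns the way the ends are attached. The law also holds for almost every member of a one-parameter family through any given metric or potential. For planar cavities with narrow leads we obtain upper and lower bounds with nearly the Weyl constant.
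\end{abstract}

\maketitle

When infinite tubes are attached to a compact manifold, one expects its eigenvalues to turn into resonances, and their number to remain governed by the volume. Christiansen \cite{C1} proved upper bounds of the expected order near the physical sheet. Here we prove asymptotics. If the resolvent is continued across the spectrum at a high energy, then the poles which appear below that energy are counted, to leading order, by Weyl's formula for the compact piece. Nothing is assumed about the geodesic flow or the spacing of the thresholds.

\section{Introduction}

Let
$$X=X_0\cup\big([0,\infty)_t\times Y\big)$$
be connected and of dimension $n\geq2$. The \emph{core} $X_0$ is a smooth compact Riemannian manifold with boundary $Y$, which may be disconnected. The ends carry the metric $dt^2+h$, where $h$ is the induced metric on $Y$. In normal coordinates on a \emph{collar} $[-\tau,0]\times Y\subset X_0$ the metric is $dt^2+h_t$, with $h_0=h$. Thus $X$ is smooth when $h_t-h$ vanishes to infinite order at $t=0$. We allow finite order as well. Let $P=\Delta+V$, where $\Delta\geq0$ is the Laplacian and $V$ is real, bounded and supported in $X_0$.

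Write $\sigma_1^2\leq\sigma_2^2\leq\dots$ for the eigenvalues of $\Delta_Y$ with multiplicity, and $\nu_1^2<\nu_2^2<\dots$ for the distinct ones, the \emph{thresholds}. The resolvent $(P-z)^{-1}$ continues meromorphically to the Riemann surface $\hat Z$ of the functions $r_j(z)=(z-\nu_j^2)^{1/2}$ \cite{Gu,Me}. Its poles are the resonances. On the physical sheet all $\Im r_j$ are positive. Crossing the interval $(\nu_J^2,\nu_{J+1}^2)$ from above, we reach the lower half of the sheet
$$\Sigma_J:\qquad \Im r_j<0\ \text{ exactly when }\ j\leq J .$$
These are all the sheets that meet the physical one. For $0\leq x\leq\nu_J^2$ set
$$N_J(x)=\#\{\text{resonances $z$ on $\overline{\Sigma}_J$}:\ 0\leq\Re z\leq x,\ -\nu_J^2\leq\Im z\leq0\},$$
where the real axis is approached from below. Non-real resonances have their usual multiplicity. A pole on the real axis is counted by limiting absorption: it contributes the number of nearby poles which lie in the open lower half of $\Sigma_J$ when $P$ is replaced by $P-i\epsilon1_{X_0}$, with $\epsilon>0$ small. For a generic potential there are no such real poles (Proposition \ref{p:generic}). The Weyl term of the core is
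$$W(x)=(2\pi)^{-n}\omega_n\Vol(X_0)\,x^{n/2},$$
where $\omega_n$ is the volume of the unit ball in $\Real^n$.

One can enlarge $X_0$ without changing $P$, so a Weyl law needs a hypothesis saying that the ends really begin at $t=0$. Let $\rho=(\det h_t/\det h)^{1/2}$. Ours is the following.
\begin{itemize}
\item[(H)] On each component of the collar there is a continuous function $\beta(t)>0$, $-\tau\leq t<0$, such that either
\begin{itemize}
\item[(a)] $|\rho-1|\geq\beta(t)$ and $|h_t-h|+|V|\leq C\beta(t)$, or
\item[(b)] $h_t=h$, and one of $V$, $-V$ is at least $\beta(t)$ throughout.
\end{itemize}
\end{itemize}
For example, (a) holds if in the collar $V=0$ and $h_t=F(t)^2h$ with $F(t)\neq1$ for $t<0$. This includes the cigars and the modified hyperbolic surfaces of \cite{CD}. The rest of $X_0$ is arbitrary.

\begin{thm}\label{thm:weyl}
Assume (H). Then there is a sequence $\eta_J\to0$ such that, as $J\to\infty$,
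\begin{equation}\label{eq:weyl}
N_J(x)=W(x)+O(\eta_J\nu_J^n)\quad\text{uniformly for }0\leq x\leq(1-\eta_J)\nu_J^2 .
\end{equation}
All but $O(\eta_J\nu_J^n)$ of these resonances satisfy $|\Im z|\leq\eta_J\nu_J^2$. If $\beta(t)\geq c|t|^k$ for some $c>0$ and $k$, one can take $\eta_J=(\nu_J^{-1}\log\nu_J)^{1/2}$.
\end{thm}

Without (H), the law still holds after almost any perturbation of the following kind. Let $g$ denote the metric of $X$.

\begin{thm}\label{thm:ae}
Let $X$ and $V$ be arbitrary. Let $\psi\geq0$ be a smooth function which vanishes on the ends and is positive on $(-\tau,0)\times Y$. Let $P_s$ be either $\Delta_{e^{s\psi}g}+V$ or $\Delta_g+V+s\psi$. Then, for all $s\in\Real$ outside a set of Hausdorff dimension zero, the first two conclusions of Theorem \ref{thm:weyl} hold for $P_s$, with the volume taken in the metric of $P_s$.
\end{thm}

A point $z\in\Sigma_J$ lies within distance $|z-\nu_J^2|$ of the physical sheet, so the resonances near $\nu_J^2$ matter most. Under the gap condition
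\begin{equation}\tag{H1}
\nu_m^2-\nu_{m-1}^2\geq\alpha\nu_m\quad\text{for some $\alpha>0$ and all large $m$},
\end{equation}
\cite[Theorem 4.1]{C1} bounds the number of those with $|z-\nu_J^2|\leq c\nu_J$ by $O(\nu_J^{n-1})$. When there is a potential step at the entrance of the ends, we get asymptotics within a logarithm of this scale.

\begin{thm}\label{thm:log}
Suppose that on each component of the collar $h_t=h$ and $V$ is a smooth function of $t\in[-\tau,0]$ which does not vanish to infinite order at $0$. Then
$$N_J(x)=W(x)+O(\nu_J^{n-1}\log\nu_J)\quad\text{uniformly for }0\leq x\leq\nu_J^2-\nu_J\log\nu_J ,$$
and for large $J$ all these resonances satisfy $|\Im z|\leq C\nu_J\log\nu_J$. If (H1) holds, then also $N_J(\nu_J^2)=W(\nu_J^2)+O(\nu_J^{n-1}\log^3\nu_J)$.
\end{thm}

In particular, suppose $T/(\nu_J\log\nu_J)\to\infty$ and $T/\nu_J^2\to0$. The square $\nu_J^2-2T<\Re z\leq\nu_J^2-T$, $-T\leq\Im z\leq0$ in $\overline\Sigma_J$ lies within $3T$ of the physical sheet, and it contains $(1+o(1))W'(\nu_J^2)T$ resonances.

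Our last theorem is about flat waveguides. Let $X\subset\Real^2$ consist of a bounded Lipschitz domain $X_0$, of area $|X_0|$, and disjoint straight leads of widths $w_1,\dots,w_m$. In suitable Euclidean coordinates the $i$th lead is $[0,\infty)\times(0,w_i)$. We say that \emph{the leads open into $X_0$} if the squares $(-w_i,0)\times[0,w_i)$ lie in the interior of $X_0$ and have disjoint closures. So at least one wall of each lead turns outward at $t=0$, either smoothly or at a corner.

\begin{thm}\label{thm:planar}
Let $P$ be the Dirichlet Laplacian on such a domain, suppose the leads open into $X_0$, and set $\eta=(\sum w_i^2/|X_0|)^{1/2}$. Then, with an absolute constant $C$,
$$\limsup_{J\to\infty}\ \sup_{0\leq x\leq(1-\eta)\nu_J^2}\ \nu_J^{-2}\Big|N_J(x)-\frac{|X_0|}{4\pi}x\Big|\leq C\eta|X_0| .$$
\end{thm}

Thus, once $\eta$ is below an absolute constant, $N_J(\nu_J^2/2)$ is bounded above and below by positive multiples of $\nu_J^2$, whatever the shape of the cavity. The widths stay fixed while the energy grows. A dominant Weyl term for cavities with leads is expected on heuristic grounds; see \cite{Po}.

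The obstacle to counting on one sheet is its boundary. The relevant part of the real axis contains up to $O(\nu_J^{n-1})$ branch points, which may be arbitrarily close together, and we never continue past them. The resonances on $\Sigma_J$ are the zeros of $\det(G-M)$. Here $G$ and $M$ are Neumann-to-Dirichlet matrices of the core and of the ends, of size $d=O(\nu_J^{n-1})$. The main observation is that, to the left of $\nu_{J+1}^2$, the imaginary part of $G-M$ has a sign along the entire boundary of the sheet. That part of a contour then contributes at most $d/2$ in the argument principle. The poles of $G$ supply the Weyl term. The rest of the contour is controlled by the value of the determinant at a single negative energy, where the problem is elliptic and variational methods apply.

Several of the tools are borrowed. Our reference operator is modelled on the pseudo-Laplacian of Lax and Phillips and of Colin de Verdi\`ere \cite{CdV}. Neumann-to-Dirichlet matrices are used to compute waveguide resonances in \cite{LM}. The problem $\det(G-M)=0$ resembles the interior transmission problem, where Petkov and Vodev \cite{PV} obtained a Weyl law by a contour argument and Lakshtanov and Vainberg \cite{LV} counted real eigenvalues with signs. Theorem \ref{thm:count} below is an inequality of Erd\H os--Tur\'an type \cite{ET}. We also use monotonicity inequalities as in \cite{KSS}, a frequency function as in \cite{GL}, and Wegner's averaging argument \cite{We}.

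For cylindrical ends, a Weyl law for the sum of the eigenvalue counting function and the scattering phase was proved in \cite{CZ,Pa}. Upper bounds for resonances are in \cite{C1,Ed}. Resonances near the spectrum have been constructed from symmetry \cite{CZ,Pa}, from quasimodes \cite{Ed}, and near thresholds on $\Real\times\mathbb S^1$ \cite{C3}. The closest earlier asymptotics are in \cite{C2}, for potentials on product cylinders. There the sheet is fixed, $|z|\to\infty$, a neighborhood of the real axis is excluded, and the count grows like $|z|^{1/2}$, as on the line. A nondegeneracy condition at the edge of the support plays the role of (H). We know of no published $n$-dimensional asymptotics for these resonances. In other settings, Weyl laws for resonances are known on the line \cite{Z1}, for radial \cite{Z2}, generic \cite{DV} and random \cite{Sj} potentials, and for surfaces with cusps \cite{Mu,Bo}.

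{\bf Remark.} Except in the last part of Theorem \ref{thm:log}, our asymptotics stop slightly short of $\nu_J^2$. The lower bounds extend to $\nu_J^2$ by monotonicity. We do not claim an asymptotic formula when every real pole is given its full multiplicity, nor that the error in Theorem \ref{thm:planar} can be removed.

\section{Preliminaries}\label{s:prelim}

This section and the next apply to the planar domains of Theorem \ref{thm:planar} as well. Fix $J$ and write $\lambda=\nu_J$, $E=\lambda^2$. Choose real orthonormal eigenfunctions $\phi_j$ of $\Delta_Y$, each supported in one component of $Y$. Let $\mck$ be the span of those with $\sigma_j\leq\lambda$, let $\Pi$ be the orthogonal projection onto $\mck$, and let $d=\dim\mck$. Then $d$ is comparable to $\lambda^{n-1}$. On $\mck$ define
$$\kappa(z)=\diag(\kappa_j(z)),\qquad\kappa_j(z)=(\sigma_j^2-z)^{1/2},\quad\Re\kappa_j>0,\qquad M(z)=\kappa(z)^{-1}.$$
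On the real axis we use the limits from the lower half-plane $\Complex_-$.

Let $\mch=L^2(X_0)\oplus L^2((0,\infty);\mck^\perp)\subset L^2(X)$. Let $\mcq$ be the image of the form domain of $P$ under the orthogonal projection onto $\mch$. Let $H$ be the self-adjoint operator on $\mch$ given by the form
$$q(u)=\int_{X_0}(|\nabla u|^2+V|u|^2)+\int_{t>0}|\nabla u|^2,\qquad u\in\mcq .$$
We also regard $H$ as a map $\mcq\to\mcq^*$. Let $N_D(x)$ and $N_N(x)$ count the eigenvalues not exceeding $x$ of $P$ on $X_0$, with Dirichlet and Neumann conditions on $Y$. By bracketing at $t=0$, the spectrum of $H$ below $\nu_{J+1}^2$ is discrete, and its counting function satisfies
\begin{equation}\label{eq:bracket}
N_D(x)\leq N_H(x)\leq N_N(x),\qquad x<\nu_{J+1}^2 .
\end{equation}
For a smooth core, the sharp Weyl law \cite{Se,Iv} gives
\begin{equation}\label{eq:seeley}
N_D(x),\ N_N(x)=W(x)+O(1+x^{(n-1)/2}),\qquad x\geq0 .
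\end{equation}
For a planar Lipschitz core we need only the classical remainder $o(x)$.

Define the surjective map $\gamma:\mcq\to\mck$ by $\gamma u=\Pi(u|_{t=0^-})$, and set
$$G(z)=\gamma(H-z)^{-1}\gamma^*,\qquad f(z)=\det\big(G(z)-M(z)\big).$$
The function $u=(H-z)^{-1}\gamma^*p$ solves $(P-z)u=0$ in $X_0$, with $\Pi\partial_tu|_{t=0^-}=p$. In $\Complex_-$ we have $\Im G\leq0$ and $\Im M<0$.

Put $q_\mu(u)=q(u)+\mu^2\|u\|^2$. For large $\mu$ the trace inequality gives $\|\gamma u\|^2\leq C\mu^{-1}q_\mu(u)$. Hence, with $C$ independent of $J$,
\begin{equation}\label{eq:Gsmall}
\|G(z)\|+\|M(z)\|\leq C|\Re z|^{-1/2},\qquad\Re z\leq-C .
\end{equation}
At $z=-\mu^2$ we have the variational formulas
\begin{equation}\label{eq:var}
\langle Gp,p\rangle=\sup_{u\in\mcq}\big(2\Re\langle p,\gamma u\rangle-q_\mu(u)\big)=\sup_{u\neq0}\frac{|\langle p,\gamma u\rangle|^2}{q_\mu(u)} .
\end{equation}
Our trial functions will be built from $u_p(t)=e^{t\kappa}Mp$, $t\leq0$, where $\kappa=\kappa(-\mu^2)$. On the product $(-\infty,0]\times Y$ this function solves $(\Delta+\mu^2)u_p=0$, and
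\begin{equation}\label{eq:up}
\partial_tu_p(0)=p,\qquad\int_{t<0}(|\nabla u_p|^2+\mu^2|u_p|^2)=\langle Mp,p\rangle .
\end{equation}

\section{A Finite Determinant and Poles of the Resolvent}\label{s:det}

\subsection{Multiplicities}

For $\epsilon\geq0$ let $P_\epsilon=P-i\epsilon1_{X_0}$ and $H_\epsilon=H-i\epsilon1_{X_0}$. Define $G_\epsilon$ and $f_\epsilon$ using $H_\epsilon$. Suppose $F$ is supported in $X_0$ and $z$ is in the upper half of the physical sheet. Then $u=(P_\epsilon-z)^{-1}F$ satisfies $\Pi u=e^{-t\kappa}\gamma u$ on the ends. So its component in $\mch$ solves $(H_\epsilon-z+\gamma^*\kappa\gamma)u=F$. Crossing $(\nu_J^2,\nu_{J+1}^2)$ changes the sign of $\kappa$ and nothing else. Thus the continued resolvent, cut off to $X_0$, is given by the inverse of
$$A_\epsilon(z)=H_\epsilon-z-\gamma^*\kappa(z)\gamma:\mcq\to\mcq^*,\qquad z\in\overline{\Complex_-}\setminus[\nu_{J+1}^2,\infty).$$
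This operator is Fredholm of index zero. Its null vectors, completed by $e^{t\kappa}\gamma u$ on the ends, are the outgoing solutions of $(P_\epsilon-z)u=0$. The resonances are the points where it has a kernel.

We can turn these solutions into eigenfunctions by replacing $e^{t\kappa}$ with $e^{-t\kappa}$. Let $P_\epsilon^\sharp$ act on pairs $(u,v)\in\mch\oplus L^2((0,\infty);\mck)$ by the same differential expression as $P_\epsilon$, but with the matching conditions
$$v(0)=\gamma u,\qquad v'(0)=-\Pi\partial_tu|_{t=0^-}.$$
Its eigenvalues in $\Complex_-$ are exactly the resonances of $P_\epsilon$ in the lower half of $\Sigma_J$. We give each resonance its algebraic multiplicity $m_\epsilon(z)$ as an eigenvalue. Let $m(H_\epsilon,z)$ denote the algebraic multiplicity for $H_\epsilon$.

\begin{lemma}\label{l:sign}
Let $I\subset(-\infty,\nu_{J+1}^2)$ be compact and let $\epsilon>0$. There is a $\delta>0$, locally uniform in $\epsilon$, such that for $\Re z\in I$ and $-\delta\leq\Im z<0$ the operator $H_\epsilon-z$ is invertible and $\Im(G_\epsilon(z)-M(z))>0$. Also, $H_\epsilon$ has no eigenvalues in $I$.
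\end{lemma}
\begin{proof}
Suppose $x\in I$ and $(H_\epsilon-x)u=\gamma^*p$. Pairing with $u$ gives
$$\Im\langle\gamma u,p\rangle=\epsilon\|u\|_{L^2(X_0)}^2 .$$
If $u=0$ on $X_0$, then on the ends $u$ is a decaying solution with zero trace, so $u=0$ and $p=0$. It follows that $H_\epsilon-x$ is injective, hence invertible, and that $\Im G_\epsilon(x)>0$. Both properties persist near $I$, and $\Im M<0$ in $\Complex_-$.
\end{proof}

So $f_\epsilon\not\equiv0$ in $\Complex_-$ when $\epsilon>0$. The same is true of $f$, since on $(\nu_J^2,\nu_{J+1}^2)$ the matrix $G$ is Hermitian and $\Im M<0$.

\begin{lemma}\label{l:mult}
For $z\in\Complex_-$ and $\epsilon\geq0$ we have $m_\epsilon(z)=\ord_zf_\epsilon+m(H_\epsilon,z)$.
\end{lemma}
\begin{proof}
Let $R=(H_\epsilon-z)^{-1}$. Let $R_1$ be the resolvent of the Neumann Laplacian on $L^2((0,\infty);\mck)$, and let $\gamma_1v=v(0)$. Then $M=\gamma_1R_1\gamma_1^*$. The matching conditions give
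$$(P_\epsilon^\sharp-z)^{-1}(F,F_1)=\big(R(F+\gamma^*p),\,R_1(F_1+\gamma_1^*p)\big),$$
where $p=(G_\epsilon-M)^{-1}(\gamma_1R_1F_1-\gamma RF)$. This differs from $R\oplus R_1$ by a finite rank operator with trace
$$\tr\big((G_\epsilon-M)^{-1}(M'-G_\epsilon')\big)=-f_\epsilon'/f_\epsilon .$$
Integrating around $z$ proves the lemma.
\end{proof}

For $\epsilon=0$ this is the usual multiplicity. Indeed, the block $S$ of the scattering matrix acting on $\mck$ satisfies $(G\kappa+1)S=G\kappa-1$ on the physical sheet. Hence $\det S=\det(G+M)/f$ on $\Sigma_J$, and the numerator has no zeros in $\Complex_-$. By \cite[Proposition 3.3]{C1}, the multiplicity of a pole of the resolvent away from the spectrum is the order of the pole of $\det S$.

We turn to the real axis. Near any $x<\nu_{J+1}^2$, the function $f$ is meromorphic in $z$ or in $(z-x)^{1/2}$. So a small closed lower half-disc centered at $x$ contains no zero of $f$, threshold or eigenvalue of $H$, except possibly $x$. For small $\epsilon$ there are no resonances of $P_\epsilon$ on its semicircle, because $f_\epsilon\to f$ uniformly there. For $\epsilon>0$ there are none near its diameter, by Lemma \ref{l:sign}. The number of resonances of $P_\epsilon$ in the half-disc is therefore independent of small $\epsilon>0$.

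\begin{defin}
This number is the multiplicity with which $x$ is counted in $N_J$.
\end{defin}

It is zero if $A_0(x)$ is invertible. The next proposition is not used in the proofs of the theorems. It shows that the convention becomes unnecessary after a generic change of $V$. The change can be made away from the collar, where it does not affect our hypotheses.

\begin{prop}\label{p:generic}
Let $U$ be a nonempty open subset of the interior of $X_0$. For $V_1$ in a residual subset of $C_0(U;\Real)$, the operator $A_0(x)+V_1$ is invertible for all $J$ and all $x\in[\nu_1^2,\nu_{J+1}^2)$.
\end{prop}
\begin{proof}
Fix $J$. Let $I$ be a single threshold, or an open interval between consecutive thresholds, in this range. Suppose $x\in I$ and $(A_0(x)+V_1)u=0$. Pairing with $u$ and taking imaginary parts shows that $\langle\gamma u,\phi_j\rangle=0$ whenever $\sigma_j^2<x$. Let $d_I$ be the number of these conditions, and let $\mcq_I$ be the space of real elements of $\mcq$ satisfying them. The real and imaginary parts of $u$ are again solutions. So it suffices to exclude zeros of
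$$\mathcal F(V_1,x,u)=\big(H+V_1-x-\gamma^*(\Re\kappa(x))\gamma\big)u$$
with $u$ in the unit sphere of $\mcq_I$. For fixed $V_1$ this is a Fredholm map into the real part of $\mcq^*$, of index $\dim I-1-d_I<0$.

At a zero, suppose $\Phi\in\mcq$ annihilates the range of the full differential of $\mathcal F$. Varying $u$ shows that $\Phi$ solves $(P+V_1-x)\Phi=0$ off $\{t=0\}$. Varying $V_1$ shows that $u\Phi=0$ on $U$. As in Lemma \ref{l:sign}, a solution in $\mcq$ which vanishes on $X_0$ is zero. By unique continuation $\Phi=0$. So $0$ is a regular value of $\mathcal F$. By the Sard--Smale transversality theorem (see \cite{Uh}), it is a regular value of $\mathcal F(V_1,\cdot,\cdot)$ for residual $V_1$. Since the index is negative, there are then no zeros. There are only countably many pairs $(J,I)$.
\end{proof}

\subsection{Counting the Poles}

Let $Q=\{a<\Re z<b,\ -y<\Im z\leq0\}$ with $b<\nu_{J+1}^2$. Let $\mathcal N(Q)$ be the number of resonances in $Q$ on $\overline\Sigma_J$. Let $\Gamma$ be the path $a\to a-iy\to b-iy\to b$. Call $Q$ \emph{admissible} if $a,b$ are neither thresholds nor eigenvalues of $H$, and $f\neq0$ on $\Gamma$. Almost every $Q$ is admissible. We denote by $\Theta(Q)$ the change of $\arg f$ along $\Gamma$.

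The next lemma is the heart of the paper. No term in it comes from the fourth side of $Q$, which carries all the branch points.

\begin{lemma}\label{l:arg}
If $Q$ is admissible, then
$$\Big|\mathcal N(Q)-\big(N_H(b)-N_H(a)\big)-\frac{\Theta(Q)}{2\pi}\Big|\leq\frac d2 .$$
\end{lemma}
\begin{proof}
For small $\epsilon>0$, the operator $P_\epsilon$ has $\mathcal N(Q)$ resonances in the interior of $Q$, and $H_\epsilon$ has $N_H(b)-N_H(a)$ eigenvalues there. By Lemma \ref{l:sign} all of them lie below the line $\Im z=-\delta$, for small $\delta$. By Lemma \ref{l:mult}, the difference of the two numbers is the winding number of $f_\epsilon$ around $Q\cap\{\Im z<-\delta\}$.

On the top side of this rectangle $\Im(G_\epsilon-M)>0$, so the $d$ eigenvalues of $G_\epsilon-M$ lie in the upper half-plane. The sum of their arguments is a continuous branch of $\arg f_\epsilon$ with values in $(0,\pi d)$. Hence the top side contributes at most $d/2$ to the winding number. On the other three sides let $\delta\to0$ and then $\epsilon\to0$.
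\end{proof}

We estimate $\Theta$ by averaging. Let $b$ range over an interval $I$ of length $\delta$, with a probability density $\chi\in C_c^\infty(I)$ such that $|\chi'|\leq C\delta^{-2}$. By the Cauchy--Riemann equations, the change of $\arg f$ from $b-iy$ to $b$ is $\int_0^y\partial_b\log|f(b-is)|\,ds$. The function $f'/f$ is locally integrable up to the real axis, since it is $O(|z-z'|^{-1})$ near each zero, pole or threshold $z'$. So we may integrate by parts in $b$. The other two sides are treated in the same way. We conclude that when one side of $Q$ moves over a distance $\delta$, the mean change of $\arg f$ along it is bounded in modulus by
\begin{equation}\label{eq:mean}
C\delta^{-2}\iint_{\text{region swept out}}\big|\log|f|\big| .
\end{equation}

\begin{lemma}\label{l:nev}
Let $z_1=x_1-iT$ with $T>0$. Suppose $\|G(z_1)\|\leq1$, $\|M(z_1)\|\leq1$ and $|f(z_1)|\geq e^{-L}$, where $L\geq d$. Then for $R\geq1$ and $0<y\leq T/2$,
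$$\sum_{|\zeta-z_1|\leq RT}|\Im\zeta|+\int_{|x-x_1|\leq RT}\big|\log|f(x-iy)|\big|\,dx\leq C_RLT .$$
The sum is over the zeros of $f$ in $\Complex_-$, and $C_R$ depends only on $R$.
\end{lemma}
\begin{proof}
In $\Complex_-$ the matrices $(G-i)^{-1}$ and $(M-i)^{-1}$ are contractions. So
$$v_0=\log|\det(G-i)\det(M-i)|+d\log2$$
is a positive harmonic function. The identity
$$G-M=(G-i)\big((M-i)^{-1}-(G-i)^{-1}\big)(M-i)$$
shows that the superharmonic function $v=v_0-\log|f|$ is nonnegative. Both $v_0(z_1)$ and $v(z_1)$ are at most $4L$.

Now $v(z_1)$ dominates the Green potential of the zeros,
$$\sum_\zeta\frac12\log\Big(1+\frac{4T|\Im\zeta|}{|z_1-\zeta|^2}\Big).$$
This bounds the sum. Also $(v+v_0)(z_1)$ dominates the Poisson integral of $v+v_0$ over the line $\Im z=-y$. Since $\big|\log|f|\big|\leq v+v_0$, this bounds the integral.
\end{proof}

We can now reduce the count to a single number. No hypothesis on the collar is needed here.

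\begin{thm}\label{thm:count}
Let $K\geq4$ and $L=-\log|f(-K^2E)|$. There is a $C$, depending only on $K$, such that for all large $J$, all $0<\eta<1$ and all $0\leq x\leq(1-\eta)E$,
$$N_D(x-\eta E)-N_N(\eta E)-\frac{CL}\eta\ \leq\ N_J(x)\ \leq\ N_N(x+\eta E)+\frac{CL}\eta .$$
At most $CL/\eta$ of the resonances counted by $N_J(x)$ have $\Im z\leq-\eta E/2$.
\end{thm}
\begin{proof}
We may assume $L<\infty$. Let $B$ be the disc of radius $8E$ centered at $-K^2E$. By (\ref{eq:Gsmall}), $\|G\|+\|M\|\leq e^{-1}$ on $B$ for large $J$. Thus $-\log|f|\geq d$ on $B$, and in particular $L\geq d$. By superharmonicity, the mean of $-\log|f|$ over $B$ is at most $L$. So the disc of radius $E$ centered at $-K^2E-4iE$ contains a point $z_1$ with $|f(z_1)|\geq e^{-64L}$. Lemma \ref{l:nev} gives
\begin{equation}\label{eq:nev}
\sum_{|\zeta|\leq2E}|\Im\zeta|\leq CLE,\qquad\int_{-E}^E\big|\log|f(x-iy)|\big|\,dx\leq CLE\quad(0<y\leq E).
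\end{equation}
The first inequality proves the last assertion of the theorem.

For the upper bound, average over the rectangles with
$$a\in(-\eta E,0),\qquad b\in(x,x+\eta E),\qquad y\in(\eta E/2,\eta E).$$
Each satisfies $N_J(x)\leq\mathcal N(Q)+CL/\eta$. By (\ref{eq:mean}) and (\ref{eq:nev}), the mean of $\Theta(Q)$ is at most $C(\eta E)^{-2}\cdot\eta E\cdot LE=CL/\eta$ in modulus. Now apply Lemma \ref{l:arg} and (\ref{eq:bracket}).

The lower bound is trivial if $x\leq2\eta E$. Otherwise take $a\in(0,\eta E)$, $b\in(x-\eta E,x)$ and $y$ as before. Then $N_J(x)\geq\mathcal N(Q)$, and the same argument applies.
\end{proof}

\section{Proof of Theorem \ref{thm:weyl}}

By Theorem \ref{thm:count} and (\ref{eq:seeley}), the first two conclusions of Theorem \ref{thm:weyl} hold whenever
\begin{equation}\label{eq:crit}
L=o(\lambda^n)\quad\text{for some fixed }K\geq4 .
\end{equation}
Indeed, we can take $\eta_J=(L/\lambda^n)^{1/2}$. The last conclusion holds if $L=O(\lambda^{n-1}\log\lambda)$. Since $d=O(\lambda^{n-1})$, the theorem follows from the next lemma.

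\begin{lemma}
Assume (H). If $K$ is large enough, every eigenvalue of $(G-M)(-K^2E)$ has modulus at least $e^{-o(\lambda)}$. If $\beta\geq c|t|^k$, the lower bound is $c'\lambda^{-k-3}$ for large $J$.
\end{lemma}
\begin{proof}
Let $\mu=K\lambda$, so that $\mu\leq\kappa_j\leq2\mu$. In the collar we take gradients and integrals in the product metric. The integrand of $q_\mu$ is then $\langle B\nabla u,\nabla u\rangle+b|u|^2$, where
$$B=\rho\,\diag(1,h_t^{-1}h),\qquad b=\rho(\mu^2+V).$$
Let $\chi(t)$ be a cutoff supported in $t>-\tau$ and equal to $1$ on $\mathcal C=[-\tau/2,0]\times Y$. Let $p\in\mck$ with $\|p\|=1$. Using $u=\chi u_p$ in (\ref{eq:var}), together with (\ref{eq:up}), we get
\begin{equation}\label{eq:lower}
\langle(G-M)p,p\rangle\geq\int_{\mathcal C}\Big(\langle(1-B)\nabla u_p,\nabla u_p\rangle+(\mu^2-b)|u_p|^2\Big)-Ce^{-\mu\tau/2}.
\end{equation}

For a bound in the other direction, let $\xi=\chi\nabla u_p$. For any $u\in\mcq$ the divergence theorem gives $\langle p,\gamma u\rangle=\int(\xi\cdot\nabla\bar u+\bar u\dive\xi)$. By the Cauchy--Schwarz inequality and the second formula in (\ref{eq:var}),
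$$\langle Gp,p\rangle\leq\int\big(\langle B^{-1}\xi,\xi\rangle+b^{-1}|\dive\xi|^2\big).$$
On $\mathcal C$ we have $\dive\xi=\mu^2u_p$. Therefore
\begin{equation}\label{eq:upper}
\langle(M-G)p,p\rangle\geq\int_{\mathcal C}\Big(\langle(1-B^{-1})\nabla u_p,\nabla u_p\rangle+\frac{\mu^2}b(b-\mu^2)|u_p|^2\Big)-Ce^{-\mu\tau/2}.
\end{equation}

In case (a), $\rho-1$ has a fixed sign on the component. Let $Y_+$ be the union of the components of type (a) with $\rho\leq1-\beta$ and those of type (b) with $V\leq-\beta$. Let $Y_-$ be the union of the others. This gives a splitting $\mck=\mck_+\oplus\mck_-$. We use (\ref{eq:lower}) for $p\in\mck_+$ and (\ref{eq:upper}) for $p\in\mck_-$.

On a component of type (b) the integrand is at least $\frac12\beta|u_p|^2$. On one of type (a) the term containing $\partial_tu_p$ is nonnegative, so the integrand is at least
$$\beta(t)\big(c\mu^2|u_p|^2-C|\nabla_Yu_p|^2-C|u_p|^2\big),$$
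with $c$ and $C$ independent of $K$. On each component $\|\nabla_Yu_p(t)\|\leq\lambda\|u_p(t)\|$. So for large $K$ and $p\in\mck_\pm$,
\begin{align*}
\pm\langle(G-M)p,p\rangle&\geq\frac12\int_{\mathcal C}\beta|u_p|^2-Ce^{-\mu\tau/2}\\
&\geq\frac1{8\mu^2}\int_{-\tau/2}^0\beta_*(t)e^{4\mu t}\,dt-Ce^{-\mu\tau/2}=:\delta ,
\end{align*}
where $\beta_*$ is the minimum of the functions $\beta$ over the components. Since $\beta_*$ is continuous and positive for $t<0$, we have $\delta\geq e^{-o(\lambda)}$. If $\beta_*\geq c|t|^k$, then $\delta\geq c'\lambda^{-k-3}$. By the min--max principle, the Hermitian matrix $G-M$ has $\dim\mck_+$ eigenvalues in $[\delta,\infty)$ and $\dim\mck_-$ eigenvalues in $(-\infty,-\delta]$. These are all of its eigenvalues.
\end{proof}

\section{Proof of Theorem \ref{thm:ae}}

We verify (\ref{eq:crit}) with $K=4$. Now $G-M$ need not have a sign, but we shall see that its eigenvalues decrease with $s$ at a speed of at least $e^{-o(\lambda)}$. Restrict $s$ to a compact interval; all constants are uniform there. Let $\mu=4\lambda$, let $G_s$ be the matrix $G(-\mu^2)$ for $P_s$, and let
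$$u=(H+\mu^2)^{-1}\gamma^*p,\qquad\|p\|=1 .$$
In the next lemma we use normal coordinates for the metric of $P_s$, decreasing $\tau$ if necessary. Norms on $\{t\}\times Y$ are taken in the induced metric.

\begin{lemma}\label{l:freq}
For $-\tau/2\leq t\leq0$ and large $J$, we have $\|u(t)\|^2\geq c\mu^{-2}e^{-C\mu|t|}$.
\end{lemma}
\begin{proof}
Set $I(t)=\|u\|^2$ and $D(t)=\Re\langle\partial_tu,u\rangle$, and let
$$e(t)=\|\partial_tu\|^2+\|\nabla_Yu\|^2+\mu^2I,\qquad\mathcal R(t)=2\|\partial_tu\|^2-e(t).$$
By Green's formula, $D(t)$ is the integral of $|\nabla u|^2+(\mu^2+O(1))|u|^2$ over the part of $X_0$ inside the slice. Hence for $t\geq-\tau/2$,
$$\int_{-\tau}^te\leq2D(t),\qquad I\leq CD,\qquad I'=2D+O(I),\qquad D'=e+O(I).$$
The second estimate is the trace inequality.

The equation $(P_s+\mu^2)u=0$ reads
$$\partial_t^2u=(\Delta_{h_t}+\mu^2)u+O(|\partial_tu|+|u|).$$
Pairing it with $\partial_tu$ gives $|\mathcal R'|\leq Ce$. There is a $t_1\in[-\tau,-\tau/2]$ with $e(t_1)\leq CD(-\tau/2)$. Integrating from $t_1$, we find $|\mathcal R|\leq CD$ for $t\geq-\tau/2$. Therefore
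$$D'\geq2\|\partial_tu\|^2-CD\geq2D^2/I-CD,$$
and so $(D/I)'\geq-CD/I$ wherever $I>0$.

By (\ref{eq:Gsmall}), $D(0)\leq q_\mu(u)=\langle G_sp,p\rangle\leq C/\mu$. The trial function $\chi u_p$ in the second formula of (\ref{eq:var}) shows that $G_s\geq c/\mu$. So $I(0)\geq\|G_sp\|^2\geq c\mu^{-2}$, and $D(0)/I(0)\leq C\mu$. It follows that $D/I\leq C\mu$ on any subinterval $(t_0,0]$ of $[-\tau/2,0]$ on which $I>0$. There $I'\leq C\mu I$, which gives the stated bound. The bound in turn shows that $I$ cannot vanish on $[-\tau/2,0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
For the conformal family, the integrand of $q_\mu$ with respect to $g$ is
$$e^{(n-2)s\psi/2}|\nabla u|^2+e^{ns\psi/2}(\mu^2+V)|u|^2 .$$
So for both families
$$\frac d{ds}\langle G_sp,p\rangle=-(\partial_sq_\mu)(u)\leq-c\int\psi|u|^2 .$$
For each small $t_0>0$, the function $\psi$ has a positive lower bound on $-2t_0\leq t\leq-t_0$. Given $\delta>0$, choose $t_0$ small enough and apply Lemma \ref{l:freq}. We obtain $dG_s/ds\leq-e^{-\delta\lambda}$ for all large $J$.

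The matrix $M$ does not depend on $s$. So each ordered eigenvalue of $G_s-M$ decreases at a rate of at least $e^{-\delta\lambda}$. Let $S_J$ be the set of $s$ for which some eigenvalue has modulus less than $e^{-2\delta\lambda}$. Then $S_J$ is covered by $d$ intervals of length $2e^{-\delta\lambda}$. For every $\theta>0$,
$$\sum_J\nu_J^{n-1}e^{-\theta\delta\nu_J}<\infty .$$
Thus the set of $s$ lying in infinitely many $S_J$ has Hausdorff dimension zero. For any other $s$ we have $L\leq2\delta\lambda d$ when $J$ is large. Taking a countable union over $\delta=1/k$ and over compact intervals, we obtain (\ref{eq:crit}) outside a set of dimension zero.
\end{proof}

\section{Proof of Theorem \ref{thm:log}}

Here we can compute $G-M$ up to a logarithmic distance from the real axis. Let $T=C_0\lambda\log\lambda$ and
$$\Omega=\{z:\ |\Re z|\leq2E,\ -2E\leq\Im z\leq-T\}.$$

\begin{lemma}\label{l:wkb}
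If $C_0$ is large enough, then for large $J$ and $z\in\Omega$ we have $\|G\|,\|M\|\leq1$ and $\big|\log|f|\big|\leq Cd\log\lambda$. The change of $\arg f$ along any path in $\Omega$ is $O(d)$.
\end{lemma}
\begin{proof}
In $\Omega$ we have
$$\lambda^{1/2}\leq|\kappa_j|\leq2\lambda,\qquad\Re\kappa_j=\frac{|\Im z|}{2|\Im\kappa_j|}\geq\frac{C_0}4\log\lambda .$$
On the component of the collar which carries $\phi_j$, set
$$\Lambda_j(t)=\kappa_j+\sum_{l=1}^Na_l(t)\kappa_j^{-l},\qquad2a_1=V,\qquad2a_{l+1}=-a_l'-\sum_{i=1}^{l-1}a_ia_{l-i}.$$
Then $\Lambda_j'+\Lambda_j^2=\kappa_j^2+V+O(|\kappa_j|^{-N})$. Suppose $V$ vanishes to order exactly $k_j\geq0$ at $t=0$ on this component, and take $N>k_j$. By induction, $a_l$ vanishes to order $k_j+1-l$ for $l\leq k_j+1$, and
$$c_j:=a_{k_j+1}(0)=(-1)^{k_j}2^{-k_j-1}V^{(k_j)}(0)\neq0 .$$
Hence
\begin{equation}\label{eq:refl}
\Lambda_j(0)^{-1}-\kappa_j^{-1}=-c_j\kappa_j^{-k_j-3}\big(1+O(\lambda^{-1/2})\big).
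\end{equation}
The numbers $c_j$ and $k_j$ take only finitely many values.

For $p=\sum p_j\phi_j\in\mck$, and with the cutoff $\chi$ used earlier, let
$$u=\chi(t)\sum_jp_j\exp\Big(\int_0^t\Lambda_j\Big)\phi_j\in\mcq .$$
Then $\gamma u=p$ and $(H-z)u=\gamma^*\Lambda p+F$, where $\Lambda=\diag(\Lambda_j(0))$ and
$$\|F\|_{\mch}\leq C\big(\lambda^{-N/2}+\lambda^{1-C_0\tau/8}\big)\|p\| .$$
The function $v=(H-z)^{-1}F$ satisfies $\|v\|\leq\|F\|/T$ and $q(v)\leq|z|\|v\|^2+\|F\|\|v\|\leq C\|F\|^2$. So $\|\gamma v\|\leq C\|F\|$. Since $p=G\Lambda p+\gamma v$, the norm of $G-\Lambda^{-1}$ is smaller than any prescribed power of $\lambda^{-1}$ once $N$ and $C_0$ are large. With (\ref{eq:refl}) this gives
$$G-M=\diag\big(-c_j\kappa_j^{-k_j-3}\big)\,(1+B(z)),\qquad\|B(z)\|\leq1/2 .$$
The lemma follows, because $0<\arg\kappa_j<\pi/2$ and the eigenvalues of $1+B$ lie within $1/2$ of $1$.
\end{proof}

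\begin{proof}[Proof of Theorem \ref{thm:log}]
By Lemma \ref{l:wkb} there are no resonances in $\Omega$. We apply Lemma \ref{l:arg} to rectangles of depth $y=T$. The bottom side contributes $O(d)$ to $\Theta$.

For $|x_1|\leq E$, Lemma \ref{l:nev} applies at $z_1=x_1-2iT$ with $L=Cd\log\lambda$. Suppose a vertical side is averaged over an interval of length $\delta\leq T$ with an endpoint at $x_1$. By (\ref{eq:mean}), its mean contribution is
\begin{equation}\label{eq:side}
O(\delta^{-2}T^2d\log\lambda).
\end{equation}
Take $\delta=\lambda\log\lambda$. For the upper bound use $a\in(-\delta,0)$ and $b\in(x,x+\delta)$. For the lower bound, which is trivial if $x\leq2\delta$, use $a\in(0,\delta)$ and $b\in(x-\delta,x)$. In both cases (\ref{eq:bracket}) and (\ref{eq:seeley}) give
$$N_H(b)-N_H(a)=W(x)+O(\lambda^{n-1}\log\lambda).$$
This proves the first formula.

Under (H1) the interval $(E,E+\alpha\lambda)$ lies to the left of $\nu_{J+1}^2$. For $x=E$ we may let $b$ range over this interval in the upper bound. Then (\ref{eq:side}) is $O(d\log^3\lambda)$.
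\end{proof}

\section{Proof of Theorem \ref{thm:planar}}

In a flat waveguide only the walls differ from those of the product, and we obtain only exponentially small lower bounds for $G-M$. The point is that the exponent depends on the width of the lead alone. Let $K=20$ and $\mu=K\lambda$. For $p\in\mck$, write $p^{(i)}$ for its component on the $i$th lead.

\begin{lemma}\label{l:mouth}
At $z=-\mu^2$, for large $J$,
$$\langle(G-M)p,p\rangle\geq\sum_ie^{-51w_i\lambda/\pi}\|p^{(i)}\|^2 .$$
\end{lemma}
\begin{proof}
We construct trial functions for the different leads with disjoint supports, so that their contributions to the first formula in (\ref{eq:var}) add. It is thus enough to treat one lead, of width $w$, with $\|p\|=1$. Let $\ell=w\lambda/\pi$ and $k=\lfloor\ell\rfloor$. The modes in $\mck$ are
$$\phi_j=(2/w)^{1/2}\sin(\sigma_jy),\qquad\sigma_j=j\pi/w,\qquad1\leq j\leq k .$$
Consider the normal derivative of $u_p$ along the side $y=0$:
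$$b(t)=\partial_yu_p(t,0)=\sum_{j=1}^kb_je^{\kappa_jt},\qquad b_j=(2/w)^{1/2}\sigma_j\kappa_j^{-1}p_j .$$
Here $\lambda^{-C}\leq\max|b_j|\leq C$.

We first bound $b$ from below. By Cauchy's determinant formula (see \cite[Section 4.2]{BE}), the distance in $L^2(-\infty,0)$ from $e^{\kappa_jt}$ to the span of the other $e^{\kappa_lt}$ is
$$(2\kappa_j)^{-1/2}\prod_{l\neq j}\frac{|\kappa_j-\kappa_l|}{\kappa_j+\kappa_l}.$$
Since $\kappa_j\leq\sqrt2\mu$ and $\ell\leq2k$,
$$\frac{|\kappa_j-\kappa_l|}{\kappa_j+\kappa_l}\geq\frac{|\sigma_j^2-\sigma_l^2|}{8\mu^2}\geq\frac{|j^2-l^2|}{32K^2k^2}.$$
Also
$$\prod_{l\neq j}|j^2-l^2|=\frac{(k-j)!\,(k+j)!}{2j^2}\geq\frac{(k/e)^{2k}}{2k^2}.$$
So the product in the distance formula is at least $(32e^2K^2)^{-k}\geq320^{-2\ell}$. Translating by $w/100$, and using $\mu w=20\pi\ell$, we get
$$\int_{-\infty}^{-w/100}|b|^2\geq\lambda^{-C}320^{-4\ell}e^{-3\mu w/100}\geq\lambda^{-C}e^{-25\ell}.$$
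The integral over $t<-w/4$ is at most $\lambda^Ce^{-\mu w/2}\leq\lambda^Ce^{-31\ell}$. Fix $\theta\in C_c^\infty(-w/2,0)$ with $\theta\geq0$ and $\theta=1$ on $[-w/4,-w/100]$. Then
$$\mathcal I:=\int\theta|b|^2\,dt\geq\lambda^{-C}e^{-25\ell}.$$

Let $\chi(t)$ be supported in $t>-w$ and equal to $1$ for $t\geq-w/2$. Extend $\chi u_p$ by zero outside $0<y<w$. It belongs to $\mcq$, and by (\ref{eq:up})
$$2\Re\langle p,\gamma(\chi u_p)\rangle-q_\mu(\chi u_p)\geq\langle Mp,p\rangle-\lambda^Ce^{-\mu w}.$$
Let $v=\theta(t)b(t)\zeta(y)$, where $\zeta$ is a fixed cutoff with $\zeta(0)=1$ and small support. Because the leads open into $X_0$, the function $v$ is supported in the interior of $X_0$ and away from the other squares. We have $q_\mu(v)\leq\lambda^C$. Green's formula in the square gives $q_\mu(\chi u_p,v)=-\mathcal I$. Use $u=\chi u_p+sv$ in (\ref{eq:var}) and optimize over $s\in\Real$. The result is
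$$\langle(G-M)p,p\rangle\geq\frac{\mathcal I^2}{q_\mu(v)}-\lambda^Ce^{-\mu w}\geq\lambda^{-C}e^{-50\ell}-\lambda^Ce^{-62\ell}\geq e^{-51\ell}$$
for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
The $i$th lead contributes at most $w_i\lambda/\pi$ dimensions to $\mck$. So Lemma \ref{l:mouth} gives
$$L\leq\frac{51}{\pi^2}\lambda^2\sum_iw_i^2\leq6\eta^2|X_0|\lambda^2 .$$
Insert this in Theorem \ref{thm:count}, whose constant is absolute since $K=20$. Both $N_D(x)$ and $N_N(x)$ equal $|X_0|x/4\pi+o(x)$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} Y. Bonthonneau, \emph{A note on the resonance counting function for surfaces with cusps}, arXiv:1405.5445.

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and polynomial inequalities}, Springer, 1995.

\bibitem{C1} T. Christiansen, \emph{Some upper bounds on the number of resonances for manifolds with infinite cylindrical ends}, Ann. Henri Poincar\'e 3 (2002), 895--920. Numbering as in arXiv:math/0201237.

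\bibitem{C2} T. Christiansen, \emph{Asymptotics for a resonance-counting function for potential scattering on cylinders}, J. Funct. Anal. 216 (2004), 172--190.

\bibitem{C3} T. J. Christiansen, \emph{Resonances for Schr\"odinger operators on infinite cylinders and other products}, arXiv:2011.14513.

\bibitem{CD} T. J. Christiansen and K. Datchev, \emph{Resolvent estimates on asymptotically cylindrical manifolds and on the half line}, arXiv:1705.08969.

\bibitem{CZ} T. Christiansen and M. Zworski, \emph{Spectral asymptotics for manifolds with cylindrical ends}, Ann. Inst. Fourier 45 (1995), 251--263.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Pseudo-laplaciens II}, Ann. Inst. Fourier 33 (1983), 87--113.

\bibitem{DV} T.-C. Dinh and D.-V. Vu, \emph{Asymptotic number of scattering resonances for generic Schr\"odinger operators}, Comm. Math. Phys. 326 (2014), 185--208.

\bibitem{Ed} J. Edward, \emph{On the resonances of the Laplacian on waveguides}, J. Math. Anal. Appl. 272 (2002), 89--116.

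\bibitem{ET} P. Erd\H os and P. Tur\'an, \emph{On the distribution of roots of polynomials}, Ann. of Math. 51 (1950), 105--119.

\bibitem{GL} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem{Gu} L. Guillop\'e, \emph{Th\'eorie spectrale de quelques vari\'et\'es \`a bouts}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 137--160.

\bibitem{Iv} V. Ivrii, \emph{Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary}, Funct. Anal. Appl. 14 (1980), 98--106.

\bibitem{KSS} H. Kang, J. K. Seo and D. Sheen, \emph{The inverse conductivity problem with one measurement: stability and estimation of size}, SIAM J. Math. Anal. 28 (1997), 1389--1405.

\bibitem{LV} E. Lakshtanov and B. Vainberg, \emph{Sharp Weyl law for signed counting function of positive interior transmission eigenvalues}, arXiv:1401.6213.

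\bibitem{LM} M. Levitin and M. Marletta, \emph{A simple method of calculating eigenvalues and resonances in domains with infinite regular ends}, Proc. Roy. Soc. Edinburgh Sect. A 138 (2008), 1043--1065.

\bibitem{Me} R. B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem{Mu} W. M\"uller, \emph{Spectral geometry and scattering theory for certain complete surfaces of finite volume}, Invent. Math. 109 (1992), 265--305.

\bibitem{Pa} L. Parnovski, \emph{Spectral asymptotics of the Laplace operator on manifolds with cylindrical ends}, Internat. J. Math. 6 (1995), 911--920.

\bibitem{PV} V. Petkov and G. Vodev, \emph{Asymptotics of the number of the interior transmission eigenvalues}, J. Spectr. Theory 7 (2017), 1--31.

\bibitem{Po} A. Potzuweit, T. Weich, S. Barkhofen, U. Kuhl, H.-J. St\"ockmann and M. Zworski, \emph{Weyl asymptotics: from closed to open systems}, Phys. Rev. E 86 (2012), 066205.

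\bibitem{Se} R. Seeley, \emph{An estimate near the boundary for the spectral function of the Laplace operator}, Amer. J. Math. 102 (1980), 869--902.

\bibitem{Sj} J. Sj\"ostrand, \emph{Weyl law for semi-classical resonances with randomly perturbed potentials}, M\'em. Soc. Math. Fr. 136 (2014).

\bibitem{Uh} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976), 1059--1078.

\bibitem{We} F. Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B 44 (1981), 9--15.

\bibitem{Z1} M. Zworski, \emph{Distribution of poles for scattering on the real line}, J. Funct. Anal. 73 (1987), 277--296.

\bibitem{Z2} M. Zworski, \emph{Sharp polynomial bounds on the number of scattering poles of radial potentials}, J. Funct. Anal. 82 (1989), 370--403.

\end{thebibliography}

\end{document}
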